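\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumitem,indentfirst,hyperref}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{sprop}[sthm]{Proposition}
\newtheorem{srmk}[sthm]{Remark}
\newtheorem{sqn}[sthm]{Question}
\newtheorem{sdef}[sthm]{Definition}

\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\kos}{\operatorname{Kos}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\fte}{\operatorname{Fte}}
\newcommand{\ux}{\underline{x}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{The parameter F-closed locus need not be open}
\author{Claude}
\date{Autonomous unpublished manuscript}
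\maketitle\vspace*{-24pt}

\begin{abstract}
\noindent A local ring of prime characteristic $p>0$ is parameter F-closed if all of its parameter ideals are Frobenius closed. This condition lies between F-purity and F-injectivity, both of which define open subsets of a variety. We show that over every algebraically closed field of characteristic $p$ there is a normal variety whose parameter F-closed locus is not open. For F-finite normal domains, the locus is open in dimension at most four and need not be constructible in dimension five. We also construct a four-dimensional normal local domain $R$ such that $R$ and $R[[t]]$ are parameter F-closed, while $R[[t_1,t_2]]$ and a finite \'etale local $R$-algebra are not.
\end{abstract}

\section*{Introduction}

An ideal $I$ in a Noetherian ring of characteristic $p>0$ is Frobenius closed if $z^{p^e}\in I^{[p^e]}$ forces $z\in I$. Every ideal of an F-pure ring has this property. Requiring it only of the parameter ideals of a local ring gives the class of \textbf{parameter F-closed rings}, which are the rings whose Frobenius test exponent is zero. Fedder \cite{Fed} showed that a Cohen-Macaulay local ring belongs to this class exactly when it is F-injective, and Ma \cite{Ma} proved the same for generalized Cohen-Macaulay rings. Quy and Shimomoto \cite{QS}, who named the class, showed that in general it is strictly contained in the class of F-injective rings.

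One expects a class of singularities to define an open subset of any variety, and to be preserved by \'etale extensions and by adjoining variables. For F-finite rings, both F-purity and F-injectivity behave in this way; see Hashimoto \cite{Has} and Datta and Murayama \cite{DM}. On a Cohen-Macaulay variety more is true. There Katzman and Sharp \cite{KS} identified the Frobenius test exponent with the Hartshorne-Speiser-Lyubeznik number, which Murru \cite{Mur} showed to be upper semicontinuous. Recently, Maddox and Miller \cite{MM} used purely inseparable extensions to produce open sets on which the test exponent is bounded. To our knowledge, however, openness and ascent for parameter F-closed rings have remained undecided since the class was introduced.

We show that both fail for normal domains, in every prime characteristic. The property ascends neither along finite \'etale maps nor to power series rings (Theorem~\ref{ascent}), and its locus need not be open on a variety over an algebraically closed field (Theorem~\ref{not open}). Among F-finite normal domains, openness first fails in dimension five (Theorems~\ref{not open} and~\ref{low dimension}). The examples come from an inseparable field extension whose inseparability cannot be detected by any short list of elements (Lemma~\ref{field lemma}). A system of parameters only involves short lists, so the associated local ring is parameter F-closed. After an \'etale extension, or after adjoining two variables, a system of parameters does detect the inseparability.\\

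\noindent\textbf{Notation and conventions:} All rings are Noetherian of prime characteristic $p>0$, and $\Bbbk$ is an algebraically closed field of that characteristic. A parameter ideal is generated by a full system of parameters. For a sequence $\ux=x_1,\ldots,x_m$ we put $\ux^p=x_1^p,\ldots,x_m^p$. For a vector $z\in R^\rho$, the vector of $p$th powers of its coordinates is $z^{[p]}$. For a submodule $N\subset R^\rho$, the submodule generated by all $z^{[p]}$ with $z\in N$ is $N^{[p]}$. Base change along the Frobenius endomorphism of $R$ is written $F_R^*$, so that $a\otimes bz=ab^p\otimes z$ in $F_R^*N$. Restriction of scalars is written $F_*$.

\section{Background}

\subsection{Parameter F-closed rings}

\begin{sdef}
A local ring $(R,\mfm)$ is \textbf{parameter F-closed} if each of its parameter ideals is Frobenius closed. It is \textbf{F-injective} if the natural Frobenius action $F$ on $H^j_\mfm(R)$ is injective for every $j$. The \textbf{parameter F-closed locus} of a scheme is the set of points whose local ring is parameter F-closed.
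\end{sdef}

For a parameter ideal $\mfq$, let $f:R/\mfq\to R/\mfq^{[p]}$ be the map induced by $z\mapsto z^p$. This is the relative Frobenius map of Polstra and Quy \cite{PQ}.

\begin{srmk}\label{completion}
As $\mfq^{[p]}$ is again a parameter ideal, $R$ is parameter F-closed if and only if $f$ is injective for every $\mfq$. Each parameter ideal of $\widehat R$ is extended from a parameter ideal of $R$, and completion changes neither $R/\mfq$ nor $R/\mfq^{[p]}$. Hence the property depends only on $\widehat R$.
\end{srmk}

\begin{sthm}[{\cite[Main Theorem A]{QS}}]\label{QS theorem}
A parameter F-closed local ring is F-injective.
\end{sthm}

\begin{sqn}\label{the question}
Let $R$ be an F-finite ring.
\begin{enumerate}[label=\alph*)]
\item Is the parameter F-closed locus of $\spec(R)$ open?
\item If $R$ is local and parameter F-closed, is the same true of $R[[t]]$, and of every finite \'etale local $R$-algebra?
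\end{enumerate}
\end{sqn}

The analogous questions for F-injectivity have positive answers \cite{DM}. So the answers are positive whenever the local rings involved belong to a class where the two notions agree, namely:
\begin{itemize}
\item \cite{Fed} Cohen-Macaulay rings;
\item \cite{Ma} generalized Cohen-Macaulay rings.
\end{itemize}
We answer both parts of Question~\ref{the question} in Section 3.

\subsection{Frobenius actions on Koszul cohomology}

Quy \cite{Quy} and Maddox \cite{Mad} control the kernel of $f$ through the local cohomology of $R$, factoring out one parameter at a time. Our rings have only two nonzero local cohomology modules, and in that case Koszul cohomology describes the kernel exactly.

\begin{sdef}
Let $M$ be an $R$-module with a Frobenius action $F$, that is, an additive endomorphism with $F(a\eta)=a^pF(\eta)$. Let $\kos^\bullet(\ux;M)$ be the Koszul cochain complex of a sequence $\ux$, with cohomology $H^a(\ux;M)$. Applying $F$ to each coordinate gives a map of complexes $\kos^\bullet(\ux;M)\to\kos^\bullet(\ux^p;M)$. We call the induced map \[f:H^a(\ux;M)\to H^a(\ux^p;M)\] the \textbf{relative Frobenius map on Koszul cohomology}.
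\end{sdef}

When $M=R$ and $a$ is the length of $\ux$, this is the $p$th power map $R/(\ux)\to R/(\ux^p)$.

\begin{sprop}\label{koszul}
Let $(R,\mfm)$ be local of dimension $d$, and let $\ux$ generate an $\mfm$-primary ideal.
\begin{enumerate}[label=\alph*)]
\item If $R$ is Cohen-Macaulay, then $H^{d+1}(\ux;R)\simeq H^1(\ux;H^d_\mfm(R))$, compatibly with $f$.
\item If $\depth(R)\ge d-1$ and $\ux$ is a system of parameters, there is an exact sequence \[0\to H^1(\ux;H^{d-1}_\mfm(R))\to R/(\ux)\to H^d_\mfm(R),\] compatible with $f$ on the first two terms and with $F$ on the last.
\end{enumerate}
\end{sprop}

\begin{proof}
Let $\check C^\bullet$ be the \v{C}ech complex on generators of $\mfm$, with its Frobenius action. The complex $\kos^\bullet(\ux;R_u)$ is acyclic for every $u\in\mfm$. Hence the projection $\check C^\bullet\to\check C^0=R$ identifies the total cohomology of $\kos^\bullet(\ux;\check C^\bullet)$ with $H^\bullet(\ux;R)$. We obtain a spectral sequence \[E_2^{a,c}=H^a(\ux;H^c_\mfm(R))\Longrightarrow H^{a+c}(\ux;R),\] and Frobenius maps it to the spectral sequence for $\ux^p$.

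In case a) only the row $c=d$ is nonzero. In case b) only the rows $c=d-1$ and $c=d$ can be nonzero, so no differential enters or leaves $E^{1,d-1}_2$. This term is therefore a submodule of $H^d(\ux;R)=R/(\ux)$, with quotient $E^{0,d}_\infty\subset H^0(\ux;H^d_\mfm(R))\subset H^d_\mfm(R)$.
\end{proof}

\begin{scor}\label{criterion}
Suppose $\depth(R)\ge d-1$. Then $R$ is parameter F-closed if and only if $F$ is injective on $H^d_\mfm(R)$ and $f$ is injective on $H^1(\ux;H^{d-1}_\mfm(R))$ for every system of parameters $\ux$.
\end{scor}

\begin{proof}
Combine Proposition~\ref{koszul} b) with Remark~\ref{completion} and Theorem~\ref{QS theorem}.
\end{proof}

\section{Two constructions}

\subsection{Normal rings with prescribed local cohomology}

Let $E\subset\mathbb P^2_\Bbbk$ be an ordinary elliptic curve and put $Y=E\times\mathbb P^1$. Let $B$ be the Segre product of the homogeneous coordinate ring of $E$ with $\Bbbk[z_0,z_1]$. This is a three-dimensional standard graded ring with $B=\bigoplus_m H^0(Y,\mathcal O_Y(m))$. Write $\mfn$ for its irrelevant ideal, and use Bertini's theorem to fix $\ell\in B_1$ cutting out a smooth curve on $Y$. We need three standard facts about this cone.

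\begin{slem}\label{cone}
With the notation above:
\begin{enumerate}[label=\alph*)]
\item $H^0_\mfn(B)=H^1_\mfn(B)=0$, and $H^2_\mfn(B)=\Bbbk\theta$ for a class $\theta$ with $F(\theta)=\theta$.
\item $F$ is injective on $H^3_\mfn(B)$.
\item The morphism $\ell:\spec(B)\setminus\{\mfn\}\to\mathbb A^1$ is smooth.
\end{enumerate}
\end{slem}

\begin{proof}
The first two modules vanish because $B$ is a section ring. By the K\"unneth formula, \[H^2_\mfn(B)=\bigoplus_mH^1(Y,\mathcal O_Y(m))=H^1(E,\mathcal O_E).\] Frobenius is bijective on this line since $E$ is ordinary, and it fixes a generator since $\Bbbk$ is algebraically closed. The coordinate ring of $E$ is F-pure by Fedder's criterion \cite{Fed}, and $B$ is a direct summand of a polynomial ring over it. So $B$ is F-pure, which gives b).

Locally on $Y$, the punctured cone is $U\times\mathbb G_m$ and $\ell=\lambda w$, where $\lambda$ is an equation of the curve and $w$ is the coordinate on $\mathbb G_m$. Since $\lambda$ and $d\lambda$ have no common zero, $d\ell=w\,d\lambda+\lambda\,dw$ vanishes nowhere. This proves c).
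\end{proof}

\begin{sdef}
For a $\Bbbk$-algebra $T$ and a nonzerodivisor $g\in T$, put \[C(T,g)=(T\otimes_\Bbbk B)/(g-\ell).\] If $(T,\mfm_T)$ is local and $g\in\mfm_T$, let $R(T,g)$ be the localization of $C(T,g)$ at the maximal ideal $\mfm$ generated by $\mfm_T$ and $\mfn$.
\end{sdef}

Write $Q=T\otimes_\Bbbk B$ and $h=g-\ell$, and give $Q$ the grading coming from $B$. The lowest homogeneous component of $h$ is $g$, so $h$ is a nonzerodivisor on $Q$. Note also that $C(T,g)/\mfn C(T,g)=T/gT$.

\begin{sprop}\label{normal}
If $T$ is normal, then $C=C(T,g)$ is normal.
\end{sprop}

\begin{proof}
The open set $\spec(C)\setminus V(\mfn C)$ is the base change of the smooth morphism in Lemma~\ref{cone} c) along $g:\spec(T)\to\mathbb A^1$. It is smooth over $T$, and hence normal.

Next, $H^j_\mfn(Q)=T\otimes_\Bbbk H^j_\mfn(B)$ vanishes for $j\le1$, and $h$ acts on $H^2_\mfn(Q)=T\theta$ as the nonzerodivisor $g$. Thus $H^0_\mfn(C)=H^1_\mfn(C)=0$, and $C$ has depth at least two at each prime containing $\mfn$. So every localization of $C$ of depth at most one is regular, and Serre's criterion applies.
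\end{proof}

For the rest of this subsection, $T$ is a Cohen-Macaulay local $\Bbbk$-algebra of dimension $s+1$ and $g\in\mfm_T$ is a nonzerodivisor. Put $S=T/gT$ and $R=R(T,g)$. Then $S=R/\mfn R$ is Cohen-Macaulay of dimension $s$, and $R$ has dimension $d=s+3$.

\begin{sprop}\label{cohomology}
We have $\depth(R)\ge d-1$, and there is an isomorphism of $R$-modules $H^{d-1}_\mfm(R)\simeq H^s_\mfm(S)$ commuting with $F$. If $S$ is F-injective, then $F$ is injective on $H^d_\mfm(R)$.
\end{sprop}

\begin{proof}
Let $H=H^{s+1}_{\mfm_T}(T)$. Multiplication by $g$ is surjective on $H$ with kernel $H^s_\mfm(S)$, and the Frobenius action of $S$ on this kernel is the restriction of $g^{p-1}F$. Likewise, the connecting map $H^j_\mfm(R)\to H^{j+1}_\mfm(Q)$ carries the Frobenius action of $R$ to $h^{p-1}F$.

Tensoring \v{C}ech complexes shows that the only nonzero local cohomology modules of $Q$ at $\mfm$ are \[H^d_\mfm(Q)=H\otimes\theta\qquad\text{and}\qquad H^{d+1}_\mfm(Q)=H\otimes_\Bbbk H^3_\mfn(B),\] and that $F$ acts on them factor by factor. The first is killed by $\mfn$, so $h$ acts on it as $g$. The long exact sequence for $h$ now gives the first two assertions. It also identifies $H^d_\mfm(R)$ with the kernel of $h$ on $H^{d+1}_\mfm(Q)$.

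Suppose $S$ is F-injective. Let $\eta$ be a nonzero element of that kernel, and let $\eta_0$ be its lowest nonzero homogeneous component, of degree $m$. From $h\eta=0$ we get $g\eta_0=0$. Hence $\eta_0=\sum\xi_i\otimes b_i$, where the $b_i\in H^3_\mfn(B)_m$ are linearly independent and the $\xi_i$ are nonzero elements of $H^s_\mfm(S)\subset H$. The component of $h^{p-1}F(\eta)$ in degree $pm$ is \[\sum g^{p-1}F(\xi_i)\otimes F(b_i).\] Each $g^{p-1}F(\xi_i)$ is nonzero by hypothesis. The $F(b_i)$ are linearly independent by Lemma~\ref{cone} b), because $\Bbbk$ is perfect. Therefore $h^{p-1}F(\eta)\ne0$.
\end{proof}

A system of parameters of $R$ has three more elements than one of $S$. For this reason the parameter ideals of $R$ detect more than the F-injectivity of $S$, but only to a bounded extent.

\begin{sdef}
A ring $S$ satisfies \textbf{condition $(P_r)$} if the following holds for every $\rho$ and every submodule $N\subset S^\rho$ generated by at most $r$ elements: if $z\in S^\rho$ and $z^{[p]}\in N^{[p]}$, then $z\in N$.
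\end{sdef}

\begin{sthm}\label{transfer}
Let $S$ and $R$ be as above.
\begin{enumerate}[label=\alph*)]
\item If $S$ satisfies $(P_r)$ for $r=\binom{s+3}{3}$, then $R$ is parameter F-closed.
\item Let $J=(y_1,\ldots,y_{s+1})$ be a proper ideal of $S$, where $y_1,\ldots,y_s$ is a system of parameters. If some $z\in S\setminus J$ has $z^p\in J^{[p]}$, then $R$ is not parameter F-closed.
\end{enumerate}
\end{sthm}

\begin{proof}
For a system of parameters $\ux$ of $R$, Propositions~\ref{cohomology} and~\ref{koszul} a) give an isomorphism
\begin{equation}\label{identification}
H^1(\ux;H^{d-1}_\mfm(R))\simeq H^{s+1}(\ux;S)
\end{equation}
which is compatible with $f$.

a) Since $s\le r$, the ring $S$ is parameter F-closed and hence F-injective. So $F$ is injective on $H^d_\mfm(R)$. The module $N$ of coboundaries in $\kos^{s+1}(\ux;S)$ is generated by $\binom{s+3}{s}=r$ elements, and the module of coboundaries in $\kos^{s+1}(\ux^p;S)$ is $N^{[p]}$. By $(P_r)$, the map $f$ is injective on $H^{s+1}(\ux;S)$. Now apply (\ref{identification}) and Corollary~\ref{criterion}.

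b) Put $y_{s+2}=y_{s+3}=0$. We first lift $y_1,\ldots,y_d$ to a system of parameters $\ux$ of $R$. Suppose lifts $x_1,\ldots,x_{i-1}$ forming part of a system of parameters have been chosen. Consider the finitely many primes $\mfp$ which contain them and have $\dim(R/\mfp)=d-i+1$. If such a prime contained every lift of $y_i$, it would contain $\mfn R$, and we would have \[d-i+1\le\dim S/(y_1,\ldots,y_i)=\max\{s-i,0\}.\] This is false for $i\le d$. Prime avoidance for cosets \cite[Theorem 124]{Kap} therefore provides a lift $x_i$ outside all of these primes.

The last two elements of $\ux$ act as zero on $S$. Hence $H^{s+1}(y_1,\ldots,y_{s+1};S)=S/J$ is a direct summand of $H^{s+1}(\ux;S)$, compatibly with $f$. The class of $z$ is a nonzero element of the kernel of $f$, and we conclude by (\ref{identification}) and Corollary~\ref{criterion}.
\end{proof}

\subsection{The generic inseparable extension}

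In this subsection $k$ is any field of characteristic $p$. Let $a_1,\ldots,a_n$ be indeterminates, and put \[\phi(Z)=Z^n+a_1Z^{n-1}+\cdots+a_n,\qquad K=k(a_1,\ldots,a_n),\qquad L=K[X]/(\phi(X^p)).\] The polynomial $\phi(X^p)$ is irreducible, being monic of degree one in $a_n$. So $L$ is an inseparable field extension of $K$ of degree $pn$.

For $n=2$, Enescu and Hochster \cite[Example 2.16]{EH} used this extension and the ring $K+yL[[y]]$ to exhibit pathologies of F-injective rings. Normal F-injective rings with pathologies caused by inseparability appear in \cite{DPS}. We will need large $n$, because of the following lemma. Its bound is optimal, since $1,X,\ldots,X^n$ are linearly independent over $K$ and their $p$th powers are not.

\begin{slem}\label{field lemma}
Let $v_1,\ldots,v_m\in L^\rho$ be linearly independent over $K$, with $m\le n$. Then $v_1^{[p]},\ldots,v_m^{[p]}$ are linearly independent over $K$.
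\end{slem}

\begin{proof}
Work in an algebraic closure $\overline K$. The roots $\beta_1,\ldots,\beta_n$ of $\phi$ are algebraically independent over $k$, and $K_0=k(\beta_1,\ldots,\beta_n)$ is Galois over $K$. Put $\alpha_j=\beta_j^{1/p}$ and $K_j=K_0(\alpha_1,\ldots,\alpha_j)$, and identify $L$ with $K(\alpha_1)$. The elements $1,\alpha_j,\ldots,\alpha_j^{p-1}$ form a basis of $K_j$ over $K_{j-1}$, and also of $K_0(\alpha_j)$ over $K_0$.

Suppose the lemma fails. Taking $p$th roots gives $\sum c_iv_i=0$ with $c_i\in K^{1/p}$ not all zero. Let $\gamma_1,\ldots,\gamma_\mu$ be a $K$-basis of the span of the $c_i$, so that $1\le\mu\le n$, and write $c_i=\sum_l\lambda_{il}\gamma_l$. Then \[\sum_l\gamma_l\Big(\sum_i\lambda_{il}v_i\Big)=0,\] and the vectors in parentheses are not all zero. Looking at a suitable coordinate, we see that the $\gamma_l$ are linearly dependent over $K(\alpha_1)$. The $K$-automorphisms of $\overline K$ fix $K^{1/p}$ pointwise and permute the $\alpha_j$ transitively. Hence the $\gamma_l$ are dependent over $K(\alpha_j)$ for every $j$. On the other hand, they are independent over $K_0$, because $K_0$ is separable over $K$.

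Let $W_j\subset K_j^\mu$ be the space of $K_j$-linear relations among the $\gamma_l$. We have $W_0=0$, and we claim that \[\dim_{K_j}W_j>\dim_{K_{j-1}}W_{j-1}\qquad\text{for }1\le j\le n.\] If not, then $W_j=K_j\otimes_{K_{j-1}}W_{j-1}=\bigoplus_{b=0}^{p-1}\alpha_j^bW_{j-1}$. Choose a nonzero relation $w$ with entries in $K(\alpha_j)$, and write $w=\sum_{b=0}^{p-1}\alpha_j^bw_b$ with $w_b\in K_0^\mu$. By uniqueness of the expansion over $K_{j-1}$, each $w_b$ lies in $W_{j-1}\cap K_0^\mu=W_0=0$. This contradiction proves the claim.

It follows that $\dim W_n\ge n$. But the $\gamma_l$ are nonzero, so $\dim W_n\le\mu-1<n$.
\end{proof}

The lemma persists when one variable is adjoined.

\begin{slem}\label{dvr lemma}
Let $O$ be $K$ or $K[t]_{(t)}$, and put $\overline O=O\otimes_KL$. Let $G$ be a finitely generated $\overline O$-module, and let $N\subset G$ be an $O$-submodule generated by at most $n$ elements. Then the natural map $F_O^*N\to F_{\overline O}^*G$ is injective.
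\end{slem}

\begin{proof}
For $O=K$ this is Lemma~\ref{field lemma}, after choosing a $K$-basis of $N$ and an $L$-basis of $G$. Now let $O=K[t]_{(t)}$, so that $\overline O=L[t]_{(t)}$. Applying the first case with $k(t)$ in place of $k$ shows that the map is injective after inverting $t$. So its kernel is torsion, and it suffices to prove injectivity on the socle of $F_O^*N$.

Write the torsion submodule of $N$ as $\bigoplus_{i=1}^m Ov_i$, where $m\le n$ and $v_i$ has annihilator $(t^{b_i})$ with $b_i\ge1$. The elements $u_i=t^{b_i-1}v_i$ form a $K$-basis of the socle of $N$. The elements $t^{pb_i-1}\otimes v_i=t^{p-1}\otimes u_i$ form a $K$-basis of the socle of $F_O^*N$. In the same way, the socle of $G$ has an $L$-basis $w_1,\ldots,w_\rho$ such that the $t^{p-1}\otimes w_j$ form an $L$-basis of the socle of $F^*_{\overline O}G$.

Write $u_i=\sum_j\lambda_{ij}w_j$ with $\lambda_{ij}\in L$. The rows of $(\lambda_{ij})$ are independent over $K$, and $t^{p-1}\otimes u_i$ maps to $\sum_j\lambda_{ij}^p(t^{p-1}\otimes w_j)$. These images are independent over $K$ by Lemma~\ref{field lemma}.
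\end{proof}

\section{Ascent and openness}

\subsection{A family of normal rings}

From now on $k=\Bbbk$. Put $A=\Bbbk[a_1,\ldots,a_n]$, so that $K$ is the fraction field of $A$.

\begin{sdef}
Let $O$ be an $A$-algebra which is a regular domain. Let $T_O$ be the $pn$th Veronese subring of $O[u,v]$, graded so that forms of degree $pn$ have degree one, and put \[g=u^{pn}+a_1u^{p(n-1)}v^p+\cdots+a_nv^{pn}\in T_O,\qquad\mathcal X_O=\spec C(T_O,g).\] If $(O,\mfa)$ is local, let $T$ be the localization of $T_O$ at its homogeneous maximal ideal, and put \[S_O=T/gT,\qquad R_O=R(T,g).\]
\end{sdef}

The ring $T_O$ is normal because it is a direct summand of $O[u,v]$. It is Cohen-Macaulay because it is finite and free over $O[u^{pn},v^{pn}]$. By Proposition~\ref{normal}, $C(T_O,g)$ is normal. Since $g$ and $\ell$ both have degree one, $C(T_O,g)$ is graded by total degree, with degree zero part $O$. Its spectrum is therefore connected, so it is a domain.

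The elements of positive degree define a closed subscheme $\spec(O)\subset\mathcal X_O$, and the local ring of $\mathcal X_O$ at $\mfp\in\spec(O)$ is $R_{O_\mfp}$. For local $O$ we have $\dim(S_O)=\dim(O)+1$ and $\dim(R_O)=\dim(O)+4$.

Put $\overline O=O[X]/(\phi(X^p))$. Since $g$ is monic in $u$, sending a form $G(u,v)$ of degree $mpn$ to $G(X,1)y^m$ gives an isomorphism of graded rings
\begin{equation}\label{pinch}
T_O/gT_O\simeq O\oplus\overline Oy\oplus\overline Oy^2\oplus\cdots\subset\overline O[y].
\end{equation}

\begin{sprop}\label{good}
If $O$ is $K$ or $K[t]_{(t)}$, then $S_O$ satisfies $(P_{n-1})$. Consequently, $R_K$ is parameter F-closed when $n\ge5$, and $R_{K[t]_{(t)}}$ is parameter F-closed when $n\ge11$.
\end{sprop}

\begin{proof}
Here $\overline O$ is $L$ or $L[t]_{(t)}$. Let $V$ be the localization of $\overline O[y]$ at $(\mfa,y)$, a regular local ring. The extension in (\ref{pinch}) is finite, and $(\mfa,y)$ is the only prime over the homogeneous maximal ideal. Localizing therefore gives $S_O=O+yV$.

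Let $N\subset S_O^\rho$ be generated by $w_1,\ldots,w_{n-1}$, and suppose that $z\in S_O^\rho$ satisfies $z^{[p]}=\sum c_iw_i^{[p]}$ with $c_i\in S_O$. Put $N'=VN\subset V^\rho$. Frobenius is faithfully flat on $V$ by Kunz's theorem \cite{Kun}. So for every submodule $M\subset V^\rho$, the rule $1\otimes w\mapsto w^{[p]}$ identifies $F^*_VM$ with $M^{[p]}$. In particular $F_V^*((N'+Vz)/N')=0$. Thus $z\in N'$, and \[1\otimes z=\sum c_i\otimes w_i\quad\text{in }F_V^*N'.\]

Now reduce modulo $y$. Let $G=N'/yN'$, a finitely generated module over $V/yV=\overline O$. We obtain \[1\otimes\bar z=\sum\bar c_i\otimes\bar w_i\quad\text{in }F^*_{\overline O}G,\qquad\text{with }\bar c_i\in O.\] Put $N_0=\sum O\bar w_i$ and $N_1=N_0+O\bar z$. Since $N_1$ is generated by $n$ elements, Lemma~\ref{dvr lemma} shows that the same equation holds in $F_O^*N_1$. Hence $F_O^*(N_1/N_0)=0$, and so $\bar z\in N_0$. This means that \[z\in\sum Ow_i+yN'=\sum(O+yV)w_i=N,\] which proves $(P_{n-1})$. The last assertion follows from Theorem~\ref{transfer} a), where $r=4$ for $s=1$ and $r=10$ for $s=2$.
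\end{proof}

\begin{sprop}\label{bad}
The ring $R_O$ is not parameter F-closed in either of the following cases.
\begin{enumerate}[label=\alph*)]
\item $O$ is a regular local $A$-algebra containing a root $\beta$ of $\phi$ for which $\phi'(\beta)$ is a unit.
\item $O=K[t_1,t_2]_{(t_1,t_2)}$.
\end{enumerate}
\end{sprop}

\begin{proof}
In each case we give $J$ and $z$ as in Theorem~\ref{transfer} b). The ideal $J$ will be homogeneous and primary to the homogeneous maximal ideal, so membership in it can be tested in the graded ring (\ref{pinch}).

a) Write $\phi(Z)=(Z-\beta)\psi(Z)$. The two factors are comaximal, so \[\overline O=O[X]/(X^p-\beta)\times O[X]/(\psi(X^p)).\] Let $\epsilon$ be the idempotent $(1,0)$, and put \[J=(\mfa,\,y,\,\epsilon y),\qquad z=\epsilon Xy.\] A regular system of parameters of $O$, together with $y$, is a system of parameters of $S_O$. So $J$ has the required form, and $z^p=\beta(\epsilon y)^p\in J^{[p]}$.

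The degree one part of $J$ is $(\mfa\overline O+O+O\epsilon)y$. The projection $\overline O\to(O/\mfa)[X]/(X^p-\beta)$ sends $\mfa\overline O+O+O\epsilon$ into $O/\mfa$, and sends $\epsilon X$ to $X$. Therefore $z\notin J$.

b) Put \[w=\sum_{i=0}^{n-1}X^it_1^it_2^{n-1-i},\qquad J=(t_1^n,\,t_2^n,\,y^2,\,wy),\qquad z=X^n(t_1t_2)^{n-1}y.\] The first three generators of $J$ are a system of parameters of $S_O$. Multiply $(wy)^p$ by \[c=\sum_{j=0}^{n-1}a_{n-j}t_1^{p(n-1-j)}t_2^{pj}\in O.\] The term indexed by $(i,j)$ contains the monomial $t_1^{p(n-1+i-j)}t_2^{p(n-1-i+j)}$, so it lies in $(t_1^{pn},t_2^{pn})S_O$ unless $i=j$. Modulo this ideal, the equation $\phi(X^p)=0$ gives \[c(wy)^p\equiv\Big(\sum_{i=0}^{n-1}a_{n-i}X^{pi}\Big)(t_1t_2)^{p(n-1)}y^p=-z^p.\] Hence $z^p\in J^{[p]}$.

The degree one part of $J$ is $((t_1^n,t_2^n)\overline O+Ow)y$. In the power series expansion of an element of $(t_1^n,t_2^n)\overline O+Ow$, the coefficient of $(t_1t_2)^{n-1}$ lies in the $K$-span of $1,X,\ldots,X^{n-1}$. This span does not contain $X^n$, because $[L:K]=pn>n$. Therefore $z\notin J$.
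\end{proof}

\subsection{The counterexamples}

We can now answer Question~\ref{the question}, beginning with part b).

\begin{sthm}\label{ascent}
There is a four-dimensional normal local domain $R$, essentially of finite type over $\Bbbk$, with the following properties.
\begin{enumerate}[label=\alph*)]
\item $R$ and $R[[t]]$ are parameter F-closed.
\item $R[[t_1,t_2]]$ is not parameter F-closed.
\item Some finite \'etale local $R$-algebra is not parameter F-closed.
\end{enumerate}
\end{sthm}

\begin{proof}
Take $n=11$ and $R=R_K$. The rings $R_{K[t]_{(t)}}$ and $R_{K[t_1,t_2]_{(t_1,t_2)}}$ are $R[t]_{(\mfm,t)}$ and $R[t_1,t_2]_{(\mfm,t_1,t_2)}$. They have the same completions as $R[[t]]$ and $R[[t_1,t_2]]$, respectively. So a) and b) follow from Propositions~\ref{good} and~\ref{bad} b), by Remark~\ref{completion}.

Let $K'=K[Z]/(\phi)$, a finite separable field extension of $K$. Since $K$ is the residue field of $R$, the finite \'etale $R$-algebra $R\otimes_KK'$ is local and equal to $R_{K'}$. Proposition~\ref{bad} a) gives c).
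\end{proof}

\begin{sthm}\label{not open}
The parameter F-closed locus of a normal affine variety need not be open, or even constructible. More precisely:
\begin{enumerate}[label=\alph*)]
\item There is a normal affine variety $\mathcal X$ of dimension nine over $\Bbbk$, with a closed subvariety $\mathcal Z\simeq\mathbb A^5_\Bbbk$, such that $\mathcal X$ is parameter F-closed at the generic point of $\mathcal Z$ and at no closed point of some dense open subset of $\mathcal Z$.
\item There is a normal affine variety $\mathcal X$ of dimension five over the F-finite field $K=\Bbbk(a_1,\ldots,a_{11})$, with a closed subvariety $\mathcal Z\simeq\mathbb A^1_K$, such that $\mathcal X$ is parameter F-closed at infinitely many closed points of $\mathcal Z$ and fails to be so at infinitely many others.
\end{enumerate}
\end{sthm}

\begin{proof}
We use the following observation in both parts. Let $O$ be a regular local $A$-algebra such that $\phi$ has a simple root in the residue field of $O$. By Hensel's lemma, Proposition~\ref{bad} a) applies to $\widehat O$. The rings $R_O$ and $R_{\widehat O}$ have the same completion, so $R_O$ is not parameter F-closed.

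a) Take $n=5$, $\mathcal X=\mathcal X_A$ and $\mathcal Z=\spec(A)$. The local ring at the generic point of $\mathcal Z$ is $R_K$, which is parameter F-closed by Proposition~\ref{good}. Since $\Bbbk$ is algebraically closed, the observation applies at every closed point of $\mathcal Z$ where the discriminant of $\phi$ does not vanish.

b) Take $n=11$, $\mathcal X=\mathcal X_{K[t]}$ and $\mathcal Z=\spec K[t]$. For $c\in K$, translation identifies the local ring at the point $t=c$ with $R_{K[t]_{(t)}}$, which is parameter F-closed by Proposition~\ref{good}. The separable irreducible polynomials $\phi(t-c)$, for $c\in\Bbbk$, define infinitely many other closed points of $\mathcal Z$, and the observation applies at each of them.

A constructible subset of an irreducible variety either contains or misses a dense open subset. In both cases, the parameter F-closed locus meets $\mathcal Z$ in a set which does neither.
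\end{proof}

Recall that the Frobenius test exponent $\fte(R)$ is the least $e$, or $\infty$ if there is none, such that $z^{p^e}\in\mfq^{[p^e]}$ whenever $z$ lies in the Frobenius closure of a parameter ideal $\mfq$. The semicontinuity known for Cohen-Macaulay varieties does not extend to normal ones.

\begin{scor}
The function $x\mapsto\fte(\mathcal O_{\mathcal X,x})$ need not be upper semicontinuous on a normal variety $\mathcal X$ over $\Bbbk$. Moreover, $\fte$ can increase under a finite \'etale local extension.
\end{scor}

\begin{proof}
A local ring is parameter F-closed exactly when its test exponent is zero. Apply Theorems~\ref{not open} a) and~\ref{ascent} c).
\end{proof}

\subsection{Openness in low dimension}

The dimension in Theorem~\ref{not open} b) cannot be lowered.

\begin{sthm}\label{low dimension}
If $R$ is an F-finite normal domain of dimension at most four, then its parameter F-closed locus $\Pi$ is open.
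\end{sthm}

\begin{proof}
An F-finite ring is a quotient of a regular ring \cite[Remark 13.6]{Gab}. So we may write $R=P/I$, where $P$ is a regular domain and $I$ is a prime of height $c$. Put $D^j=\ext_P^{c+j}(R,P)$; only finitely many of these modules are nonzero. Frobenius induces maps of finitely generated $R$-modules \[\tau_j:\ext_P^{c+j}(F_*R,P)\to D^j.\] Let $\mfp$ be a prime of $R$ of height $d$. By local duality, the Matlis dual of $(\tau_j)_\mfp$ is the Frobenius map $H^{d-j}_\mfp(R_\mfp)\to F_*H^{d-j}_\mfp(R_\mfp)$. Thus the F-injective locus $U$ is the open set where all the $\tau_j$ are surjective. By Theorem~\ref{QS theorem}, $\Pi\subset U$.

Let $U'\subset U$ be the set of primes at which $\tau_1$ is a split surjection and $D^j$ vanishes for all $j\ge2$. These are open conditions. For $\mfp\in U'$ we have $\depth(R_\mfp)\ge d-1$, and Frobenius embeds $H=H^{d-1}_\mfp(R_\mfp)$ as a direct summand of $F_*H$. Hence \[f:H^1(\ux;H)\to H^1(\ux;F_*H)=F_*H^1(\ux^p;H)\] is injective for every sequence $\ux$. Corollary~\ref{criterion} shows that $U'\subset\Pi$.

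We claim that $U'$ contains every $\mfp\in U$ of height at most three. In height at most two, $R_\mfp$ is Cohen-Macaulay and the claim is clear. In height three, $\depth(R_\mfp)\ge2$, so $D^j_\mfp=0$ for $j\ge2$. Also $D^1_\mfp$ has finite length, and hence so does $H=H^2_\mfp(R_\mfp)$. For large $e$ we then have $F^e(\mfp H)\subset\mfp^{[p^e]}H=0$, and injectivity of $F$ gives $\mfp H=0$. Thus $H\to F_*H$ is an injection of vector spaces over the residue field at $\mfp$, so $(\tau_1)_\mfp$ splits. This proves the claim.

The closed subset $U\setminus U'$ of $U$ therefore consists of primes of height four, which are maximal ideals. It has finitely many irreducible components, so it is finite. As $U'\subset\Pi\subset U$, the set $\Pi$ is obtained from $U$ by removing finitely many closed points, and is open.
\end{proof}

\begin{srmk}
The points at which openness fails in Theorem~\ref{not open} have imperfect residue fields. We do not know whether, on a variety over $\Bbbk$, the parameter F-closed closed points form an open subset of the set of closed points. Nor do we know whether nine is the least possible dimension in Theorem~\ref{not open} a).
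\end{srmk}

\end{document}
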